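\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\begin{document}
\title{Minimal complexity of multidimensional infinite permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional \emph{infinite permutation} is a linear order on
$\Z^d$. Its complexity $p(n)$ is the number of different orders it
induces on cubes of side $n$. For $d=1$, Avgustinovich, Frid and
Puzynina proved an analogue of the Morse--Hedlund theorem for
equidistributed permutations. For words, the direct extension of the
Morse--Hedlund theorem is Nivat's conjecture when $d=2$, and it is
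false when $d\geq 3$. We prove theorems of this kind for permutations
in every dimension. A \emph{totally equidistributed} permutation has
at least $|B|$ patterns on every box $B$, and it satisfies $p(n)=n^d$
for infinitely many $n$ if and only if it is Sturmian, that is,
defined by $d$ rotations of the circle. For an arbitrary permutation,
having at most $c_d|B|$ patterns on a single box forces a bi-infinite
monotone arithmetic progression, and $\liminf p(n)/n^d<1$ forces
arbitrarily long monotone progressions with a common difference. The
constant $1$ is optimal.
\end{abstract}

\section{Introduction}

An array of distinct real numbers indexed by $\Z^d$ orders the points
of $\Z^d$. If we keep this order and forget the numbers, we obtain a
$d$-dimensional infinite permutation. As for a word, its complexity
is the number of patterns seen through a sliding window.

One-dimensional infinite permutations were introduced by
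Fon-Der-Flaass and Frid \cite{ff} and are surveyed in \cite{frid}.
Their finite patterns are known in dynamics as ordinal patterns
\cite{bkp}, and two-dimensional ordinal patterns are used in image
analysis \cite{rib}. A central question is what remains for
permutations of the theorem of Morse and Hedlund \cite{mh1,mh2}, by
which an aperiodic word has at least $n+1$ factors of length $n$,
with equality exactly for Sturmian words. Aperiodicity alone gives no
minimal complexity function for permutations \cite{ff}. However,
Avgustinovich, Frid and Puzynina \cite{afp} showed that a permutation
defined by an equidistributed sequence has at least $n$ factors of
length $n$, and that equality for all $n$ characterises the Sturmian
permutations of Makarov \cite{mak}.

For multidimensional words, both the bound and the characterisation
are difficult. Nivat's conjecture states that a two-dimensional word
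with at most $mn$ patterns of size $m\times n$ is periodic. It was
proved with smaller constants in \cite{ekm,qz,ck}, and in an
asymptotic form by Kari and Szabados \cite{ks}. Its analogue for
$d\geq 3$ is false \cite{st}; see \cite{dr} for a substitute in terms
of Presburger definability. Multidimensional Sturmian words have been
studied in \cite{bv}. Barbieri and Labb\'e \cite{bl} characterised
certain pairs of them by complexity and asked for a characterisation
of single words. We are not aware of earlier results on the minimal
complexity of permutations for $d\geq 2$.

In this paper we obtain both the bound and the characterisation for
permutations, in every dimension. We call a permutation \emph{totally
equidistributed} if it is defined by an array which is
equidistributed along arithmetic progressions, pointwise and in the
mean. Almost every array has this property. We prove that such a
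permutation has at least $|B|$ patterns on each box $B$, and that the
excess over $|B|$ never decreases when the box grows. The excess
vanishes on infinitely many cubes only for Sturmian permutations
(Theorem \ref{t:main}).

We then remove the assumption on the distribution. In general, the
reason for low complexity is the presence of monotone arithmetic
progressions. If a single box $B$ carries at most $c_d|B|$ patterns,
where $c_d>0$ is explicit, then there is a bi-infinite monotone
progression (Theorem \ref{t:box}). If monotone progressions with each
given difference have bounded length, then $p(n)\geq (n-k)^d$ for a
constant $k$, which is asymptotically sharp (Theorem \ref{t:sharp}).
The exact inequality in this generality is not proved here; see
Remark \ref{r:open}.

The proofs use two published results: the theorem on annihilators
from \cite{ks}, and, for the case of equality, the one-dimensional
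theorem from \cite{afp}. They do not depend on Nivat's conjecture.

Section \ref{s:def} contains definitions and examples. The lower
bound is proved in Section \ref{s:prop}, Sturmian permutations are
treated in Section \ref{s:sturm}, and the two are combined in
Section \ref{s:main}. Section \ref{s:gen} deals with general
permutations.

\section{Basic definitions}\label{s:def}

We fix $d\geq 1$ and denote the standard basis of $\Z^d$ by
$e_1,\ldots,e_d$. A \emph{box} with sides $n_1,\ldots,n_d\geq 1$ is a
translate of $\prod_i\{0,\ldots,n_i-1\}$.

\begin{definition}{\rm
A ($d$-dimensional infinite) \emph{permutation} $\alpha$ is a linear
order on $\Z^d$. We write $\alpha[x]<\alpha[y]$ if $x$ precedes $y$.
A \emph{representative} of $\alpha$ is an array $(a[x])_{x\in\Z^d}$
of distinct reals which are ordered in the same way.}
\end{definition}

Let $F\subset\Z^d$ be finite and non-empty. The \emph{factor of shape
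$F$ at $x$} is the order on $F$ in which $u$ precedes $w$ when
$\alpha[x+u]<\alpha[x+w]$. The \emph{complexity} $p_\alpha(F)$ is the
number of different factors of shape $F$. It is invariant under
translations of $F$ and non-decreasing under inclusion. When $F$ is a
cube of side $n$, we write $p_\alpha(n)$.

A \emph{progression} with difference $v\in\Z^d\setminus\{0\}$ is a
sequence of points $x+kv$, where $k$ runs over an interval of
integers. It is a \emph{line} if $k$ runs over $\Z$; the vector $v$
need not be primitive. A progression is \emph{monotone} if
$\alpha[x+kv]$ increases with $k$ or decreases with $k$. We say that
$\alpha$ has \emph{bounded runs} if, for each $v\neq 0$, the monotone
progressions with difference $v$ have bounded length. The bound may
depend on $v$.

For an array $a$ with values in $[0,1]$, the discrepancy along a
progression is
\[
D_N(x,v)=\sup_{0\leq t\leq 1}
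\left|\frac{\#\{0\leq k<N : a[x+kv]<t\}}{N}-t\right|.
\]
For a bounded function $f$ on $\Z^d$, let $M(f)$ be the upper limit,
as $m\to\infty$, of the averages of $f$ over $\{-m,\ldots,m\}^d$.

\begin{definition}{\rm
A permutation is \emph{totally equidistributed} if it has a
representative with values in $[0,1]$ such that for every $v\neq 0$,
as $N\to\infty$,
\begin{itemize}
\item[(E1)] $D_N(x,v)\to 0$ for every $x$;
\item[(E2)] $M(D_N(\cdot,v))\to 0$.
\end{itemize}}
\end{definition}

Condition (E1) says that each sequence $(a[x+kv])_{k\geq 0}$ is
equidistributed. It implies that $a[x]$ is the frequency of those $k$
for which $\alpha[x+ke_1]<\alpha[x]$. So this representative is
unique, and following \cite{afp} we call it \emph{canonical}. For
$d=1$, total equidistribution is a stronger requirement than the
equidistribution used in \cite{afp}.

\begin{example}\label{e:random}{\rm
Let $(a[x])$ be a stationary random field whose values are uniform on
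$[0,1]$ and almost surely distinct. Suppose that the shift by each
$v\neq 0$ is ergodic. By the ergodic theorem, almost surely (E1)
holds and $M(D_N(\cdot,v))$ equals the expectation of $D_N(0,v)$,
which tends to $0$ by dominated convergence. So the permutation is
almost surely totally equidistributed. This applies in particular to
independent values.}
\end{example}

\begin{example}{\rm
Equidistribution over large squares is too weak to give a bound of
order $n^2$ for all $n$ in the plane. Fix $n\geq 2$ and an irrational
$\sigma$. Put $b[x]=\{1/2+x\sigma\}$ and
$a[x,y]=b[x]+\varepsilon_x\psi(y)$, where $\psi:\Z\to(0,1)$ is
increasing. Choose small positive numbers $\varepsilon_x$, tending to
$0$ as $|x|\to\infty$, so that the values are distinct and lie in
$[0,1]$, and $\varepsilon_x<|b[x]-b[x']|$ for $0<|x-x'|<n$. Then $a$
is equidistributed over the squares $\{-m,\ldots,m\}^2$. But an
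$n\times n$ factor of $a$ is determined by a factor of length $n$ of
$b$, so there are only $n$ of them.}
\end{example}

\begin{example}\label{e:digits}{\rm
Write $x\in\Z^d$ in the $2$-adic form $\sum_{j\geq 0}2^jx^{(j)}$ with
$x^{(j)}\in\{0,1\}^d$. Fix an order on $\{0,1\}^d$, and compare two
points by the first digit in which they differ. For $d=1$ this is the
order of the van der Corput sequence; see also \cite{degs}. There is
no monotone progression of length $3$, since $x$ and $x+2v$ agree up
to and including the first digit in which $x$ and $x+v$ differ. The
factor on a cube of side $2^k$ at $x$ is determined by $x$ modulo
$2^k$, and the position of its maximum determines this residue. So
$p(n)=n^d$ whenever $n$ is a power of $2$.}
\end{example}

\section{Properties of totally equidistributed permutations}\label{s:prop}

Let $R=\Q[X_1^{\pm1},\ldots,X_d^{\pm1}]$. This ring acts on functions
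$f:\Z^d\to\Q$ by $(X^uf)(x)=f(x+u)$. We call $f$ \emph{free} if
$Pf\neq 0$ for all non-zero $P\in R$, that is, if the translates of
$f$ are linearly independent. We need the following results from
Section 3 of \cite{ks}.

\begin{theo}[Kari, Szabados]\label{t:ks}
Let $f:\Z^d\to\Q$ take finitely many values, and let $Pf=0$ for a
non-zero $P=\sum_u c_uX^u\in R$. Then
\begin{enumerate}
\item there is an integer $r\geq 1$ such that
$\sum_u c_uX^{ku}f=0$ for all positive $k$ coprime to $r$;
\item there are non-zero $v_1,\ldots,v_m\in\Z^d$ such that
$(X^{v_1}-1)\cdots(X^{v_m}-1)f=0$.
\end{enumerate}
\end{theo}

In \cite{ks} the values and the coefficients are integers; our form
follows by clearing denominators.

A permutation $\alpha$ has $d$ \emph{underlying words}
$s_1,\ldots,s_d$, where $s_i(x)=1$ if $\alpha[x+e_i]<\alpha[x]$ and
$s_i(x)=0$ otherwise. In the next proof we average a relation over
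its dilations, as was done for tilings by Bhattacharya \cite{bh} and
by Greenfeld and Tao \cite{gt}.

\begin{prop}\label{p:free}
The underlying words of a totally equidistributed permutation are
free.
\end{prop}
\emph{Proof.} Let $a$ be the canonical representative. Put
$\Delta(x)=a[x+e_i]-a[x]$ and $g=1-2s_i$. Then $g$ is the sign of
$\Delta$, so that $g\Delta=|\Delta|$.

First we show that $M(|\Delta|)>0$. If $N$ points of $[0,1]$ lie in
an interval of length $l$, their discrepancy is at least $(1-l)/2$.
Hence
\[
2D_N(x,e_i)\geq 1-\sum_{k=0}^{N-1}|\Delta(x+ke_i)|.
\]
So $M(|\Delta|)=0$ would give $M(D_N(\cdot,e_i))\geq 1/2$ for all
$N$, contrary to (E2).

Next, integrating over $t$ in the definition of discrepancy shows
that the mean of $a[x],\ldots,a[x+(N-1)v]$ differs from $1/2$ by at
most $D_N(x,v)$. Therefore
\begin{equation}\label{e:mean}
\left|\frac1N\sum_{j=0}^{N-1}\Delta(x+jv)\right|
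\leq D_N(x,v)+D_N(x+e_i,v).
\end{equation}

Suppose that $Ps_i=0$ with $P\neq 0$. Then $(X_1-1)Pg=0$. Multiplying
by a monomial, we get a relation $\sum_u c_uX^ug=0$ with $c_0\neq 0$.
Apply part 1 of Theorem \ref{t:ks} with $k=1+jr$, multiply by
$\Delta(x)$, and average over $0\leq j<N$:
\[
c_0|\Delta(x)|=-\sum_{u\neq 0}c_u\,\frac1N\sum_{j=0}^{N-1}
g(x+u+jru)\,\Delta(x).
\]
Now average over $x\in\{-m,\ldots,m\}^d$. In the term with indices
$u,j$ we may replace $x$ by $x-jru$, since the resulting error tends
to $0$ as $m\to\infty$. This term becomes $g(x+u)\Delta(x-jru)$.
Using $|g|=1$ and \eqref{e:mean}, we obtain
\[
|c_0|\,M(|\Delta|)\leq 2\sum_{u\neq 0}|c_u|\,M(D_N(\cdot,-ru)).
\]
By (E2), the right-hand side tends to $0$ as $N\to\infty$. This
contradicts $M(|\Delta|)>0$. \qed

\medbreak
The translates of $s_i$ give only as many independent functions on a
box as there are edges in direction $e_i$, which is less than the
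volume. To get the exact bound, we compare two neighbouring boxes by
counting leading monomials, as in the theory of Gr\"obner bases.

\begin{prop}\label{p:step}
Let $\alpha$ be a permutation whose underlying word $s_i$ is free.
Let $B$ be a box and $B^+=B\cup(B+e_i)$. Then
\[
p_\alpha(B^+)-p_\alpha(B)\geq |B^+|-|B|.
\]
\end{prop}
\emph{Proof.} We may assume that $B=\prod_j\{0,\ldots,n_j-1\}$. For a
shape $F$, let $V(F)$ be the space of functions $f:\Z^d\to\Q$ such
that $f(x)$ depends only on the factor of shape $F$ at $x$. Then
\[
\dim V(F)=p_\alpha(F),\qquad X^uV(F)=V(F+u),
\]
and $V(F)\subseteq V(F')$ for $F\subseteq F'$.

Let $\mathcal N$ be the $R$-module generated by $V(B^+)$, and let $K$
be the field of fractions of $R$. The function $s_i$ belongs to
$\mathcal N$ and is free, so its image in $K\otimes_R\mathcal N$ is
not zero. Take a $K$-linear functional which does not vanish on this
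image. Since $\mathcal N$ is finitely generated, we can clear
denominators and obtain an $R$-linear map $\Phi:\mathcal N\to R$ with
$\Phi(s_i)\neq 0$.

The \emph{leading exponent} of a non-zero element of $R$ is the
lexicographically greatest $u$ such that $X^u$ occurs in it. By
Gaussian elimination, the dimension of a finite-dimensional subspace
of $R$ equals the number of leading exponents of its elements. Let
$\Lambda$ and $\Lambda^+$ be the sets of leading exponents of
$\Phi V(B)$ and $\Phi V(B^+)$. The space $V(B^+)/V(B)$ maps onto
$\Phi V(B^+)/\Phi V(B)$, so
\begin{equation}\label{e:lambda}
p_\alpha(B^+)-p_\alpha(B)\geq|\Lambda^+|-|\Lambda|.
\end{equation}

Both $V(B)$ and $X_iV(B)$ lie in $V(B^+)$, and hence
$\Lambda\cup(\Lambda+e_i)\subseteq\Lambda^+$. It follows that on each
line with difference $e_i$ which meets $\Lambda^+$, the last point of
$\Lambda^+$ does not belong to $\Lambda$.

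Let $\lambda$ be the leading exponent of $\Phi(s_i)$. For each
$u\in B$ with $u_i=0$, we have $X^us_i\in V(B^+)$ and thus
$\lambda+u\in\Lambda^+$. These points lie on different lines with
difference $e_i$, and there are $|B^+|-|B|$ of them. So
$|\Lambda^+|-|\Lambda|\geq|B^+|-|B|$, and \eqref{e:lambda} completes
the proof. \qed

\begin{cor}\label{c:mono}
If $\alpha$ is totally equidistributed, then for all boxes
$B\subseteq B'$,
\[
0\leq p_\alpha(B)-|B|\leq p_\alpha(B')-|B'|.
\]
\end{cor}
\emph{Proof.} For a single point the difference is zero. By
Propositions \ref{p:free} and \ref{p:step}, it does not decrease when
one side of a box is increased by $1$. \qed

\section{Rotations and Sturmian permutations}\label{s:sturm}

We now describe the permutations which attain the bound.

\begin{definition}{\rm
A permutation is \emph{Sturmian} if it has a representative $b$ with
values in $[0,1]$ such that
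\[
b[x]\equiv\rho+\theta\cdot x\pmod 1,
\]
where $\rho\in\mathbb R$, $\theta\in\mathbb R^d$, and
$\theta\cdot v$ is irrational for all $v\in\Z^d\setminus\{0\}$.}
\end{definition}

Thus $b[x]$ is the fractional part of $\rho+\theta\cdot x$, except
that the value $0$, which occurs at most once, may be replaced by
$1$.

\begin{prop}\label{p:sturm}
A Sturmian permutation $\beta$ is totally equidistributed, has
bounded runs, and satisfies $p_\beta(F)=|F|$ for every shape $F$.
\end{prop}
\emph{Proof.} The orbits of an irrational rotation are
equidistributed uniformly in the starting point. So
$\sup_xD_N(x,v)\to 0$ for each $v\neq 0$, which gives (E1) and (E2).
If $\sigma=\{\theta\cdot v\}$, then $b[x+v]-b[x]$ is always $\sigma$
or $\sigma-1$. Since $b$ is bounded, so are the runs.

The points $\theta\cdot u$, $u\in F$, have a cyclic order on the
circle, and rotations preserve it. So a factor of shape $F$ is
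determined by the position of its least element. Each position
occurs, because the points $\rho+\theta\cdot x$ are dense in the
circle. \qed

\medbreak
The next statement combines Proposition 3.4 and Theorem 5.1 of
\cite{afp} with the uniqueness of the canonical representative.

\begin{theo}[Avgustinovich, Frid, Puzynina]\label{t:afp}
Let $(c[k])_{k\geq 0}$ be an equidistributed sequence of distinct
numbers from $[0,1]$. The permutation it defines has at least $n$
factors of length $n$ for every $n$. If it has exactly $n$ for every
$n$, then $c[k]\equiv c[0]+k\sigma\pmod 1$ for some irrational
$\sigma\in(0,1)$.
\end{theo}

It allows us to recognise Sturmian permutations on the segments
$I_{i,n}=\{0,e_i,\ldots,(n-1)e_i\}$.

\begin{prop}\label{p:lines}
If $\alpha$ is totally equidistributed and $p_\alpha(I_{i,n})=n$ for
all $i$ and $n$, then $\alpha$ is Sturmian.
\end{prop}
\emph{Proof.} Let $a$ be the canonical representative, and fix $i$.
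For every $x$, the sequence $(a[x+ke_i])_{k\geq 0}$ is
equidistributed. By Theorem \ref{t:afp}, it contains all $n$ factors
of $\alpha$ of shape $I_{i,n}$, and it is an orbit of the rotation by
some $\sigma(x)\in(0,1)$.

At each point $y$ of this progression,
$a[y+e_i]-a[y]=\sigma(x)-s_i(y)$. So the number of descents in any of
its factors of length $n+1$ differs from $n\sigma(x)$ by at most $1$.
The sequences starting at $x$ and $x'$ have the same factors, whence
$|\sigma(x)-\sigma(x')|\leq 2/n$ for all $n$. Thus $\sigma(x)$ is a
constant $\theta_i$.

We have shown that $a[x+e_i]\equiv a[x]+\theta_i\pmod 1$ for all $x$
and $i$. Therefore $a[x]\equiv a[0]+\theta\cdot x\pmod 1$. By (E1),
the number $\theta\cdot v$ is irrational for all $v\neq 0$. \qed

\section{Minimal complexity of totally equidistributed permutations}\label{s:main}

We can now prove the main result.

\begin{theo}\label{t:main}
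Let $\alpha$ be a totally equidistributed permutation of any
dimension $d$. Then $p_\alpha(B)\geq|B|$ for every box $B$, and the
following are equivalent:
\begin{enumerate}
\item $p_\alpha(n)=n^d$ for infinitely many $n$;
\item $\alpha$ is Sturmian;
\item $p_\alpha(F)=|F|$ for every shape $F$.
\end{enumerate}
\end{theo}
\emph{Proof.} The inequality is contained in Corollary \ref{c:mono}.
If 1 holds, then every box $B$ lies in a cube $B'$ with
$p_\alpha(B')=|B'|$, and the same corollary gives $p_\alpha(B)=|B|$.
This applies to the segments $I_{i,n}$, so Proposition \ref{p:lines}
gives 2. By Proposition \ref{p:sturm}, 2 implies 3, and 3 clearly
implies 1. \qed

\begin{cor}
Let $(\xi[x])_{x\in\Z^d}$ be a stationary real random field with
almost surely distinct values, for which every non-zero shift is
ergodic. Then at least $|B|$ ordinal patterns on each box $B$ have
positive probability. Equality holds for infinitely many sizes of
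cubes if and only if the order of the values is almost surely
Sturmian.
\end{cor}
\emph{Proof.} The distribution function $G$ of $\xi[0]$ is
continuous, since by recurrence an atom would produce equal values.
The field $G(\xi[x])$ has uniform values and almost surely defines
the same order, so Example \ref{e:random} applies. By ergodicity, its
factors are almost surely the patterns of positive probability. \qed

\begin{remark}{\rm
The permutation of Example \ref{e:digits} satisfies condition 1 of
the theorem. For $d=1$ it has $p(3)=p(4)=4$, although the van der
Corput sequence is equidistributed. So both Corollary \ref{c:mono}
and the characterisation by infinitely many sizes need more than
ordinary equidistribution, even in dimension one.}
\end{remark}

\section{Minimal complexity of permutations without monotone lines}\label{s:gen}

In this section we make no assumption on the distribution. We prove
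two theorems.

\begin{theo}\label{t:box}
Let $c_d=(5(d+1)^2)^{-d}$. If $p_\alpha(B)\leq c_d|B|$ for some box
$B$, then $\alpha$ has a monotone line.
\end{theo}

\begin{theo}\label{t:sharp}
If $\alpha$ has bounded runs, then there is a finite set
$S\subset\Z^d$ such that $p_\alpha(F+S)\geq|F|$ for every shape $F$.
In particular, there is a constant $k$ such that
$p_\alpha(n)\geq(n-k)^d$ for all $n>k$.
\end{theo}

A bounded monotone sequence converges, so (E1) alone excludes
monotone lines and gives $p_\alpha(B)>c_d|B|$ for all boxes. Theorem
\ref{t:sharp} shows that if $\liminf p_\alpha(n)/n^d<1$, then there
are arbitrarily long monotone progressions with the same difference.
By Proposition \ref{p:sturm}, the constant $1$ cannot be increased.

The first proof starts with local periods given by the pigeonhole
principle, as in \cite{ekm,qz}. We then look at a place where these
periods span the smallest possible space, and show that they persist
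along it. This step is modelled on the local symmetries of collapsed
manifolds \cite{cg}.

\medbreak\noindent
\emph{Proof of Theorem \ref{t:box}.} Let $n_1,\ldots,n_d$ be the
sides of $B$. Put
\[
\|x\|=\max_i\frac{|x_i|}{n_i},\qquad
\delta=\frac1{5(d+1)^2},\qquad
\eta=(2d+2)\delta,\qquad r_0=(d+1)\eta .
\]
Let $W_r=\{u\in\Z^d:\|u\|\leq r\}$, and write $x\sim_r y$ if the
factors of shape $W_r$ at $x$ and $y$ are equal. For $0\leq t\leq r$,
\begin{equation}\label{e:move}
x\sim_r y \mbox{ and } w\in W_t\quad\Longrightarrow\quad
x+w\sim_{r-t}y+w .
\end{equation}
Let $P_r(x)=\{v\in W_\delta:x\sim_r x+v\}$, and let $H_r(x)$ be its
real span. These sets can only decrease as $r$ grows.

Since $r_0+\delta<1/2$, the set $W_{r_0+\delta}$ lies in a translate
of $B$. So there are at most $\delta^d|B|$ factors of this shape.
There are more than $\delta^d|B|$ integer vectors $y$ with
$0\leq y_i\leq\delta n_i$ for all $i$. Hence, for each $x$, two of
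them satisfy $x+y\sim_{r_0+\delta}x+y'$. By \eqref{e:move}, the
non-zero vector $y'-y$ belongs to $P_{r_0}(x)$.

Thus $\mu(r)=\min_x\dim H_r(x)$ is non-increasing on $[0,r_0]$, with
values in $\{1,\ldots,d\}$. So $\mu(r)=\mu(r+\eta)$ for some
$r\in\{\eta,2\eta,\ldots,d\eta\}$. Choose $x_0$ such that
$H=H_r(x_0)$ has dimension $\mu(r)$, and put
\[
Z=\{z\in\Z^d\cap(x_0+H):z\sim_{r+\delta}x_0\}.
\]
For $z\in Z$, \eqref{e:move} gives $P_r(z)=P_r(x_0)$. The space
$H_{r+\eta}(z)$ is therefore contained in $H$. Its dimension is at
least $\mu(r+\eta)=\dim H$, so it equals $H$.

We claim that for $z\in Z$ and $h\in H$ with $\|h\|\leq(d+1)\delta$,
some point of $Z$ is within distance $d\delta$ of $z+h$. Choose a
basis $(v_j)$ of $H$ in $P_{r+\eta}(z)$, and write $h=\sum t_jv_j$.
Let $\tau$ run from $0$ to $1$ and follow the point
$\sum\lfloor\tau t_j\rfloor v_j$, making simultaneous jumps one at a
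time. We get a finite path from $0$ with steps $\pm v_j$. Each of its
points is within $d\delta$ of the current point $\tau h$, and so has
norm at most $(2d+1)\delta=\eta-\delta$. For every point $w$ of the
path, \eqref{e:move} gives $z+w\sim_{r+\delta}z+w+v_j$. So the path,
translated by $z$, stays in $Z$, and its endpoint proves the claim.

Fix a non-zero $v\in P_r(x_0)$. By the claim and induction in both
directions from $k=0$, for every $k\in\Z$ there is $z_k\in Z$ within
distance $d\delta$ of $x_0+kv$. We have $z_k\sim_r z_k+v$ and
$r-d\delta\geq\delta$. Hence, by \eqref{e:move},
\[
x_0+kv\sim_\delta x_0+(k+1)v\qquad\mbox{for all }k\in\Z .
\]
Since $W_\delta$ contains $0$ and $v$, the line $x_0+\Z v$ is
monotone. \qed

\medbreak
Theorem \ref{t:sharp} is proved by induction over subgroups. A
subgroup $H$ of $\Z^d$ is \emph{primitive} if $\Z^d/H$ is
torsion-free. Fix such a subgroup and a permutation $\omega$. Let
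$p_{\omega,H}(F)$ be the number of different factors of $\omega$ of
shape $F$ at the points of $H$; here $F$ need not lie in $H$.

A function $f$ on $H$ is \emph{local} if, for some shape
$S\subset\Z^d$, the value $f(x)$ depends only on the factor of shape
$S$ at $x$. Such a function takes finitely many values, which we may
code by rational numbers. It is \emph{fully periodic} if it is
invariant under a subgroup of finite index in $H$.

The first lemma adapts the argument with maximal elements from
\cite{afp}.

\begin{lemma}\label{l:per}
If $\omega$ has no monotone line and all local functions on $H$ are
fully periodic, then $p_{\omega,H}(F)\geq|F|$ for all shapes
$F\subset H$.
\end{lemma}
\emph{Proof.} For $x\in H$, let $\varphi(x)$ be the greatest point of
$x+(F-F)$ in the order $\omega$. The function $\varphi(x)-x$ is
local. So $\varphi$ commutes with the translations by a subgroup $L$
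of finite index in $H$.

Suppose that $\varphi$ has no fixed point. Then
$\omega[\varphi(x)]>\omega[x]$ for all $x$. Two points of an orbit of
$\varphi$ are congruent modulo $L$, so $\varphi^j(y)=y+v$ for some
$y$, some $j\geq 1$ and some non-zero $v\in L$. Then
$\varphi^j(y+kv)=y+(k+1)v$ for all $k\in\Z$, which gives a monotone
line.

So $\varphi(x)=x$ for some $x$. For each $u\in F$, the factor of
shape $F$ at $x-u$ has its maximum at $u$. These $|F|$ factors are
different. \qed

\begin{lemma}\label{l:free}
Suppose that some local function on $H$ is not fully periodic. Then
there are a primitive subgroup $H'\subset H$ of smaller rank and an
$H'$-invariant local function $g:H\to\Q$ which is free as a function
on $H/H'$.
\end{lemma}
\emph{Proof.} Consider the primitive subgroups $H'\subseteq H$ with
the following property: some local function $f$ which is not fully
periodic is invariant under a subgroup $L$ of finite index in $H'$.
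The zero subgroup has this property and $H$ does not. Choose such an
$H'$ of maximal rank, together with $f$ and $L$.

We first show that some $H'$-invariant local function is not fully
periodic. Assume the contrary. The finite group $\Gamma=H'/L$ acts by
translations on the functions on $\Gamma$. For $x\in H$, let
$\gamma(x)$ be the function $t\mapsto f(x+t)$ on $\Gamma$, so that
$\gamma(x+t)=t\cdot\gamma(x)$ for $t\in H'$. The $\Gamma$-orbit of
$\gamma(x)$ is a local $H'$-invariant function of $x$. By our
assumption, it is invariant under a subgroup $L_1$ of finite index in
$H$.

Fix $l\in L_1$ and an enumeration of $\Gamma$. Let $\tau(x)$ be the
first element of $\Gamma$ with $\gamma(x+l)=\tau(x)\cdot\gamma(x)$.
The function $\tau$ is local, and it is $H'$-invariant because
$\Gamma$ is commutative. So it is invariant under $ql$ for some
$q\geq 1$. Therefore
\[
\gamma(x+|\Gamma|ql)=
\Bigl(|\Gamma|\sum_{j=0}^{q-1}\tau(x+jl)\Bigr)\cdot\gamma(x)
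=\gamma(x).
\]
Letting $l$ run over a basis of $L_1$, we see that $f$ is fully
periodic, a contradiction.

Now let $g$ be an $H'$-invariant local function which is not fully
periodic, and suppose that it is not free on the free abelian group
$H/H'$. By part 2 of Theorem \ref{t:ks}, it is annihilated by a
product of operators $X^v-1$ with $v\in H\setminus H'$. Apply them
one at a time. At some step we meet an $H'$-invariant local function
$g'$ which is not fully periodic, while $(X^v-1)g'$ is.

Let $qv$, $q\geq 1$, be a period of $(X^v-1)g'$. Then
$g'(x+(k+1)qv)-g'(x+kqv)$ does not depend on $k$. It is zero because
$g'$ is bounded. So $g'$ is invariant under $H'+\Z qv$. This group
has finite index in a primitive subgroup of $H$ whose rank exceeds
that of $H'$, contrary to the choice of $H'$. \qed

\medbreak
The function $g$ separates many cosets of $H'$, and by induction each
coset carries many factors. The induction hypothesis must hold with
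the same set $S$ on all these cosets. We ensure this by a category
argument.

\medbreak\noindent
\emph{Proof of Theorem \ref{t:sharp}.} The set of all permutations is
a compact metrisable space, in which a basic open set is obtained by
prescribing a factor at $0$. The group $\Z^d$ acts on it by the
shifts $(T^x\omega)[u]=\omega[x+u]$. Let $\Omega$ be a minimal
non-empty closed invariant subset of the orbit closure of $\alpha$.
Every factor of an element of $\Omega$ is a factor of $\alpha$. Since
$\alpha$ has bounded runs, no element of $\Omega$ has a monotone
line.

For a primitive subgroup $H$ and a shape $S$, put
\[
Y(H,S)=\{\omega\in\Omega:\ p_{\omega,H}(F+S)\geq|F|
\mbox{ for all shapes }F\subset H\}.
\]
Each of these inequalities is an open condition, so $Y(H,S)$ is a
$G_\delta$ set. It grows with $S$, and $T^y\omega\in Y(H,S)$ implies
$\omega\in Y(H,S+y)$.

We prove by induction on the rank of $H$ that $Y(H,S_H)$ is residual
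in $\Omega$ for some shape $S_H$. For $H=\Z^d$ this gives the
theorem, and for $H=\{0\}$ it is trivial.

Let $H$ have positive rank. Let $\Omega_0$ be the set of $\omega$
such that $T^x\omega\in Y(H',S_{H'})$ for all $x\in\Z^d$ and all
primitive $H'$ of smaller rank. It is a countable intersection of
residual sets. We claim that each $\omega\in\Omega_0$ belongs to
$Y(H,S)$ for some $S$.

If all local functions on $H$ are fully periodic, this follows from
Lemma \ref{l:per}, with $S=\{0\}$. Otherwise take $H'$ and $g$ from
Lemma \ref{l:free}. Let $g(x)$ be determined by the factor of shape
$S_0$ at $x$, and put $S=S_0\cup S_{H'}$.

Let a shape $F\subset H$ meet exactly $m$ cosets of $H'$, and choose
$u_1,\ldots,u_m\in F$ in different cosets. We may assume that
$F'=(F-u_1)\cap H'$ has at least $|F|/m$ elements. Divide $H$ into
classes according to the value of
\[
\bigl(g(x+u_1),\ldots,g(x+u_m)\bigr).
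\]
These $m$ translates of $g$ are linearly independent and constant on
each class, so there are at least $m$ classes. Each class contains a
coset $x+H'$. Since $T^{x+u_1}\omega\in Y(H',S_{H'})$, at least
$|F'|$ different factors of shape $u_1+F'+S_{H'}$ occur at the points
of this coset. The factor of shape $F+S$ at a point determines both
the class of the point and this smaller factor. Hence
$p_{\omega,H}(F+S)\geq m|F'|\geq|F|$, and the claim is proved.

There are countably many shapes. So, by the Baire theorem, some
$Y(H,S)$ is dense in a non-empty open set $U\subseteq\Omega$. As
$Y(H,S)$ is a $G_\delta$ set, $U\setminus Y(H,S)$ is meagre. By
minimality and compactness, $\Omega=\bigcup_{y\in E}T^{-y}U$ for a
finite set $E$. Every $\omega$ outside the meagre set
$\bigcup_{y\in E}T^{-y}(U\setminus Y(H,S))$ belongs to $Y(H,S+E)$. So
we can take $S_H=S+E$, which completes the induction.

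Finally, $S_{\Z^d}$ lies in a cube of some side $k+1$. Taking for $F$
a cube of side $n-k$, we get $p_\alpha(n)\geq(n-k)^d$. \qed

\begin{remark}\label{r:open}{\rm
We do not know whether $p_\alpha(B)\geq|B|$ holds for every box and
every permutation without monotone lines. By Proposition
\ref{p:step}, it holds whenever the underlying words are free.
Theorem \ref{t:box} gives it up to a factor depending only on $d$,
and Theorem \ref{t:sharp} gives it up to a boundary term for
permutations with bounded runs.}
\end{remark}

\end{document}
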